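\documentclass[aps,pra,reprint,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HZ}{H_{\mathrm Z}}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title{Protecting Hilbert space fragmentation for superexponential times\\ with redundant Zeno cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert space fragmentation can keep the two halves of an interacting system exactly disentangled, but generic perturbations destroy this property. Patil, Singhania, and Halimeh found numerically that a rung interaction of strength $V$ holds the entanglement entropy of a perturbed Ising ladder on a low plateau, for times that grow at most as $V^3$. Here we construct a static rung interaction that extends the plateau to times $\exp[c(V/J)\ln(V/J)]$, where $J$ is the coupling of the ladder and $c>0$ is a constant. It pins frozen fragments in several cells separated by unprotected spacers, so that entanglement can grow freely only if every cell fails. We prove that, for large $V/J$, the von Neumann entropy stays below a constant times $(\lambda/V)^2\ln(V/\lambda)$ throughout this time. The bound holds for every system size and every nearest-neighbor perturbation of strength $\lambda\le J$, including those that break the mirror symmetry of the ladder. An exactly solvable example attains this plateau height. The protection uses no disorder and no knowledge of the perturbation, and it also makes the crosstalk between the two ends of the ladder superexponentially small.
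\end{abstract}

\maketitle

\section{Introduction}

An isolated interacting quantum system usually thermalizes, and its parts become strongly entangled as it does so \cite{DAlessio}. Hilbert space fragmentation (HSF) is one way to avoid this fate. The Hilbert space then splits into exponentially many invariant subspaces \cite{Sala,Khemani,Moudgalya}, and some of them contain frozen regions that shield one part of the system from another \cite{Khemani,PatilSandvik}. This shielding rests on fine tuning, which raises the question of how long it can be made to survive a perturbation.

Patil, Singhania, and Halimeh \cite{PSH} addressed this question for an Ising ladder with coupling $J$, using quantum Zeno dynamics \cite{Facchi}. They added a rung interaction of strength $V$ and studied two perturbations of strength $\lambda$. Their simulations show a plateau in the entanglement entropy (EE) of height about $\lambda^2/V^2$, which they explained by first-order perturbation theory on two rungs. The observed lifetime scales as $V$, $V^2$, or $V^3$, depending on the perturbation and the initial state.

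Several rigorous results bear on this problem. Error bounds for constrained many-body dynamics control local observables for times polynomial in $V$ \cite{Gong}. Prethermalization theorems conserve the total energy penalty for essentially exponential times \cite{ADHH,Else}, and lead to robust HSF in two dimensions \cite{Stephen}. They do not keep the EE small, because excitations can move without changing the penalty. Strong impurities \cite{Gebert} and nonresonant fields \cite{DHMP,McDonough,Sun} slow the spreading of information in all states. For example, the quasiperiodic barrier of Ref.~\cite{Sun} works for arbitrary bounded nearest-neighbor interactions and gives a suppression factor $\exp[-c\ln^{1+\mu}(V/J)]$ with $\mu<1/2$. Many-body localization (MBL) reaches arbitrarily long times at fixed $V$. It has been proved on rare nonresonant events \cite{DGHP}, under an assumption on level statistics \cite{Borgnia,DHH}, and for heavy-tailed bond disorder \cite{Borgnia}. In these results the good disorder realizations may depend on the interaction, and the bound on the EE after a quench grows as $\ln t$ \cite{Borgnia}.

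In this paper we give one explicit protection term that works against all nearest-neighbor perturbations at once. With $\epsilon=\lambda/V$, we prove that the EE is $\mathcal O(\epsilon^2\ln\epsilon^{-1})$ up to a time $\exp[c(V/J)\ln(V/J)]$, uniformly in the system size. We know of no earlier result that keeps the EE small for exponential times with this uniformity. The price is that $\mathcal O(V^2/J^2)$ rungs must be prepared in known states, and that the rung coupling is of XYZ rather than Ising type. The main new ingredient is redundancy. Unprotected spacers split the conserved penalty into many separately conserved parts, and a single vanishing part suffices to cut the ladder in two.

The paper proceeds as follows. Section~\ref{sec:model} describes the ladder and its frozen fragments. In Sec.~\ref{sec:prot} we define the protection, state the result, and show that the plateau height is sharp. Section~\ref{sec:proof} contains the proof, and Sec.~\ref{sec:conc} discusses limitations and open questions.

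\section{Unperturbed model $H_0$}\label{sec:model}

Each rung $i$ of an open ladder carries two spins, $\sigma_i$ and $\tau_i$. In terms of the charge $Z_i=\sigma^z_i\tau^z_i$, the Hamiltonian of Refs.~\cite{PatilSandvik,PSH} reads
\be\label{eq:H0}
H_0=-J\sum_i\big[(1+Z_iZ_{i+1})\sigma^z_i\sigma^z_{i+1}+\sigma^x_i\tau^x_i\big].
\ee
Every $Z_i$ is conserved, and the coupling between two rungs vanishes when their charges differ. We place the cut between rungs $0$ and $1$, and write $S(t)$ for the von Neumann EE across it.

The protection of Ref.~\cite{PSH} is $V\sum_ic_iZ_i$ with $c_i=\pm1$, which is constant on a charge sector. No term of this kind can resist all perturbations. Consider the sector $Z_i=c_i$ with
\be
c_i=(-1)^i,
\ee
a choice we keep from now on. The perturbation $\lambda\sigma^x_0\tau^x_0\sigma^x_1\tau^x_1$ conserves every charge and respects the mirror symmetry $\sigma\leftrightarrow\tau$. Yet it takes $\ket{00}_0\ket{01}_1$ to a state with $S=\ln2$ at $t=\pi/(4\lambda)$, whatever the value of $V$.

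We therefore protect a finer structure. Where the charges alternate, each $\sigma^x_i\tau^x_i$ is conserved as well. Let $\ket{\phi_i}$ be the Bell state $(\ket{00}+\ket{11})/\sqrt2$ if $c_i=1$, and $(\ket{01}+\ket{10})/\sqrt2$ if $c_i=-1$. These are the states used in the perturbative analysis of Ref.~\cite{PSH}. A \emph{cell} is an interval of rungs. We call its first and last rungs \emph{guards} and its other rungs \emph{pinned}, and define
\be\label{eq:Pi}
P_i=\begin{cases}
\ket{\phi_i}\!\bra{\phi_i}& i\text{ pinned},\\
(1+c_iZ_i)/2& i\text{ a guard},\\
1& i\text{ in no cell}.
\end{cases}
\ee
On a pinned rung, $4P_i=1+\sigma^x_i\tau^x_i-c_i\sigma^y_i\tau^y_i+c_i\sigma^z_i\tau^z_i$, so $P_i$ contains only two-spin couplings.

For cells that do not touch each other, every local term of $H_0$ commutes with $P=\prod_iP_i$. Indeed, a bond inside a cell annihilates the range of $P_iP_{i+1}$. A bond leaving a cell conserves the charge of the guard, and $\sigma^x_i\tau^x_i$ commutes with $P_i$. The range of $P$ is thus a union of fragments, and $H_0$ generates no entanglement across a cell in any of them.

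\section{Protection with redundant Zeno cells}\label{sec:prot}

We consider $H=H_0+H_1+H_V$ with an arbitrary static perturbation
\be\label{eq:H1}
H_1=\sum_iv_i,\qquad \|v_i\|\le\lambda,\qquad 0<\lambda\le J,
\ee
where $v_i$ is Hermitian and acts on rungs $i$ and $i+1$. The transverse-field and Heisenberg perturbations of Ref.~\cite{PSH} are of this form, with $\lambda$ equal to four times their coefficient. We assume neither translation invariance nor mirror symmetry.

Our protection is built on the length
\be\label{eq:ell}
\ell=\lfloor V/(2400J)\rfloor .
\ee
The \emph{central cell} $\Omega_0=B_1\cup\dots\cup B_6$ consists of six blocks, with the cut between $B_3$ and $B_4$. To its right lie $\ell$ \emph{backup cells} $\Omega_1,\dots,\Omega_\ell$. Explicitly,
\begin{align}
B_a&=\{(a-4)\ell+1,\dots,(a-3)\ell\},\\
\Omega_j&=\{(4j+1)\ell+1,\dots,(4j+3)\ell\}.
\end{align}
Neighboring cells are separated by \emph{spacers} of $2\ell$ unprotected rungs. The protection term is
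\be\label{eq:HV}
H_V=VK,\qquad K=\sum_iw_i(1-P_i),
\ee
where $w_i=7$ in $B_2$, $B_4$, and $B_6$, and $w_i=6$ elsewhere. If the ladder is too short to hold all the cells, we keep only the terms on existing rungs. Since $H_V$ vanishes on the range of $P$, it leaves the ideal dynamics there unchanged.

We say that a rung with $P_i=0$ hosts a \emph{defect}, and call a region without defects \emph{empty}. The design is motivated as follows. The quench creates defects with probability of order $\epsilon^2$ per rung, where $\epsilon=\lambda/V$. A mobile defect can keep carrying entanglement between two long halves, so even a rare defect is dangerous. The two weights prevent a small number of defects from changing blocks, in the spirit of the integer sequences used to protect gauge symmetry \cite{Gauge}. The spacers prevent any number of defects from changing cells. The cells then fail independently, and the probability that all of them fail is superexponentially small.

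\subsection{Lifetime of the prethermal plateau}

Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{There are numerical constants $\ell_0$ and $C$ with the following property. Let $\ell\ge\ell_0$, let the ladder have any length, and let $H_1$ satisfy Eq.~\eqref{eq:H1}. Let the initial state $\psi_0$ be a product across the cut, with $P\psi_0=\psi_0$. Then}
\be\label{eq:main}
S(t)\le C\,\frac{\lambda^2}{V^2}\ln\frac V\lambda
\quad\text{\emph{for all}}\quad |t|\le T=\frac{\ell^{\,\ell/2}}{J}.
\ee
\emph{Moreover, let a unitary act on the rungs $i\le-4\ell$ at time zero, and let $O$ be an observable on the rungs $i\ge4\ell(\ell+1)$ with $\|O\|\le1$. For $|t|\le T$, the unitary changes $\langle O(t)\rangle$ by at most}
\be\label{eq:cross}
C\,(\lambda/V)\,\ell^{\,5-\ell/2}.
\ee

By Eq.~\eqref{eq:ell}, $\ln(JT)$ is of order $(V/J)\ln(V/J)$. The state outside the cells is arbitrary on each side of the cut. It may be highly entangled and need not lie in a single charge sector.

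\subsection{Height of the prethermal plateau}\label{sec:sharp}

The height in Eq.~\eqref{eq:main} cannot be lowered by more than a constant factor. Take $\psi_0=\bigotimes_i\phi_i$ and $H_1=\lambda\sigma^z_0\sigma^z_1$. All charges are conserved, so the bond terms of $H_0$ vanish. The dynamics takes place in the span of $\psi_0$ and $\sigma^z_0\sigma^z_1\psi_0$, whose energies differ by $\Delta=4J+13V$. These two vectors give the Schmidt decomposition of the evolved state, and the second has weight
\be
\frac{4\lambda^2}{\Delta^2+4\lambda^2}\sin^2\Big(\frac t2\sqrt{\Delta^2+4\lambda^2}\Big).
\ee
Hence $S(t)$ reaches a constant times $\epsilon^2\ln\epsilon^{-1}$ at $t\sim1/V$. Any other rung protection of strength $\mathcal O(V)$ that is diagonal in the Bell basis only changes $\Delta$ by $\mathcal O(V)$, so it obeys a lower bound of the same form. The logarithm, which was treated as a constant in Ref.~\cite{PSH}, is therefore necessary.

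\subsection{Other initial states and models}

The proof uses only that $P_i$ has rank one on pinned rungs, and that $H$ can be written as a sum over bonds $X$,
\be\label{eq:hyp}
\begin{gathered}
H=VK+\sum_{X}h_X,\\
\|h_X\|\le5J,\qquad\|[h_X,P]\|\le\lambda .
\end{gathered}
\ee
For the ladder, Eq.~\eqref{eq:hyp} follows from Sec.~\ref{sec:model} once each rung term of $H_0$ is assigned to an adjacent bond. We also use that $\|[v,P]\|\le\|v\|$ for Hermitian $v$.

This gives two extensions. First, the theorem covers every known product state of rungs in the alternating sector. One takes $\phi_i$ to be the initial state of rung $i$ and adds $J\sigma^x_i\tau^x_i$ to the protection on each pinned rung, which stops its precession. Equation~\eqref{eq:hyp} still holds, with the same $\lambda$. Second, any nearest-neighbor ladder Hamiltonian with bond norms at most $J$ satisfies Eq.~\eqref{eq:hyp} with $\lambda=J$, for any choice of the $\phi_i$. After rescaling $J$, this includes product states in the sector $\ldots{+}{+}{+}{-}{-}{-}\ldots$ of Ref.~\cite{PSH}. The role of HSF is thus to lower the small parameter from $J/V$ to $\lambda/V$.

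\section{Scaling relations from nonperturbative analysis}\label{sec:proof}

The argument has the following structure. We construct a dressed Zeno Hamiltonian and bound the probability that the dressed initial state contains defects. We then show that empty regions cut the dynamics exactly. This controls both the largest Schmidt weight and the tail of the Schmidt spectrum, and hence the EE.

Throughout, $C$ denotes numerical constants, and $\ell$ is larger than a numerical constant. We often use
\be
\epsilon\le J/V\le1/\ell,\qquad V\le CJ\ell .
\ee
We may assume that the ladder contains all the cells. Otherwise we add uncoupled rungs in states with $P_i=1$, which affects neither Eq.~\eqref{eq:hyp} nor $S(t)$. For a set $Y$ of rungs we write $P_Y=\prod_{i\in Y}P_i$, $Q_Y=1-P_Y$, and $n_Y=\sum_{i\in Y}(1-P_i)$.

\subsection{Dressed Zeno Hamiltonian}\label{sec:flow}

We use a continuous version \cite{Wegner} of the normal form of Ref.~\cite{ADHH}. The factor $\ln(V/J)$ in the exponent comes from the slower growth of operators in one dimension, which is known from bounds on complex-time evolution and on heating rates \cite{Araki,Avdoshkin}.

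To keep track of $\lambda$, we define the norm
\be
|O|=\|O\|+(J/\lambda)\|[O,P]\|,
\ee
which obeys $|OO'|\le|O||O'|$. An \emph{interaction} is a family of operators $O_X$, each supported on an interval $X$ of length $|X|\ge2$. We use the same symbol $O$ for the family and for its sum. It is \emph{short} if $O_X=0$ for $|X|>\ell$. We set
\be
\|O\|_*=\sum_{k\ge2}\ell^{k-2}\max_{|X|=k}|O_X| .
\ee
The commutator of two interactions has terms $[A,h]_\Gamma=\sum[A_X,h_Y]$, where the sum runs over overlapping $X$ and $Y$ with $X\cup Y=\Gamma$. For short $A$ and $h$,
\be\label{eq:comm}
\sum_{k}\ell^{k-2}\max_{|\Gamma|=k}\sum_{X\cup Y=\Gamma}2|A_X||h_Y|\le10\ell\,\|A\|_*\|h\|_* .
\ee
To see this, fix $|X|=k_1$ and $|Y|=k_2$. For $k=\max(k_1,k_2)$, a given $\Gamma$ arises from at most $\ell$ pairs, and $\ell^{k-2}\le\ell^{k_1+k_2-4}$. For each larger $k\le k_1+k_2-1$ it arises from two pairs, and the weights $\ell^{k-2}$ sum to at most $2\ell^{k_1+k_2-3}$. The total weight is at most $5\ell\cdot\ell^{k_1-2}\ell^{k_2-2}$, which gives Eq.~\eqref{eq:comm}.

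The operator $K$ is a sum of on-site terms, has integer spectrum, and commutes with $P$. For a Hermitian interaction $h$, define
\begin{align}
D_X&=\frac1{2\pi}\int_0^{2\pi}\! e^{i\theta K}h_Xe^{-i\theta K}d\theta,\quad W_X=h_X-D_X,\\
A_X&=\frac i{2\pi V}\int_0^{2\pi}\!(\theta-\pi)e^{i\theta K}W_Xe^{-i\theta K}d\theta .
\end{align}
These operators are supported on $X$, and $|D_X|\le|h_X|$ and $|A_X|\le\pi|W_X|/(2V)$. Decomposing $W_X$ into eigenoperators of $[K,\cdot]$ shows that $[D_X,K]=0$, $A_X^\dagger=-A_X$, and $[VK,A_X]=W_X$. It also shows that $P_XA_XP_X=0$, and therefore
\be\label{eq:AP}
\|A_XP_X\|=\|P_XA_X\|=\|[A_X,P]\|\le\frac\lambda J|A_X| .
\ee
Furthermore, $A_X=0$ unless $X$ meets a cell.

Starting from the bond terms of Eq.~\eqref{eq:hyp}, for which $\|h_{s=0}\|_*\le6J$, we solve the finite-dimensional flow equation
\be\label{eq:flow}
\partial_sh_s=-W_s+F_s .
\ee
Here $F_s$ consists of the terms of $[A_s,h_s]$ with $|\Gamma|\le\ell$. The interaction $h_s$ stays short and Hermitian. As long as $\|h_s\|_*\le24J$, Eqs.~\eqref{eq:comm} and \eqref{eq:ell} give
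\be
\|F_s\|_*\le120\pi\frac{\ell J}V\|W_s\|_*\le\frac15\|W_s\|_* .
\ee
Thus $\|\partial_sD_s\|_*\le\frac15\|W_s\|_*$ and $\|\partial_sW_s+W_s\|_*\le\frac25\|W_s\|_*$. Gr\"onwall's inequality yields $\|W_s\|_*\le12Je^{-s/2}$, and then $\|D_s\|_*<11J$. Hence $\|h_s\|_*<23J$, and by continuity these bounds hold for all $s\ge0$. In particular,
\be\label{eq:Abound}
\|A_s\|_*\le19\,(J/V)\,e^{-s/2},
\ee
and $h_s$ converges to a short interaction $D$ whose terms all commute with $K$. We call $\HZ=VK+D$ the dressed Zeno Hamiltonian.

Let $\partial_sU_s=A_sU_s$ with $U_0=1$, and let $U=U_\infty$. Let $R_s=[A_s,h_s]-F_s$ be the sum of the discarded terms. Equation~\eqref{eq:flow} gives $\partial_s[U_s^\dagger(VK+h_s)U_s]=-U_s^\dagger R_sU_s$, so that
\be\label{eq:NF}
H=U^\dagger\HZ U+\int_0^\infty U_s^\dagger R_sU_s\,ds .
\ee
Each discarded term has $\ell<|\Gamma|<2\ell$ and meets a cell. There are at most $C\ell^2$ such intervals of each length, and each has weight at least $\ell^{\ell-1}$ in Eq.~\eqref{eq:comm}. Moreover, by Eq.~\eqref{eq:AP},
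\begin{align}
\|[A_X,h_Y]P\|&\le2\|A_XP\|\|h_Y\|+\|A_X\|\|[h_Y,P]\|\nonumber\\
&\le2(\lambda/J)|A_X||h_Y| .
\end{align}
Equations~\eqref{eq:comm} and \eqref{eq:Abound} therefore give
\be\label{eq:R}
\begin{aligned}
\|R_s\|&\le CJ\ell^{3-\ell}e^{-s/2},\\
\|R_sP\|&\le C\lambda\ell^{3-\ell}e^{-s/2}.
\end{aligned}
\ee

We now compare $\psi(t)=e^{-iHt}\psi_0$ with
\be
\tilde\psi(t)=U^\dagger e^{-i\HZ t}U\psi_0 .
\ee
Summing Eq.~\eqref{eq:AP} over $X$ and integrating over $s$ gives $\|[U_s,P]\|\le C\ell^2\epsilon$. The Hamiltonian $\HZ$ commutes with $P$, which projects onto the kernel of $K$. Hence $\|(1-P)U_s\tilde\psi(t)\|\le C\ell^2\epsilon$, and Eq.~\eqref{eq:R} gives $\|R_sU_s\tilde\psi(t)\|\le CJ\epsilon\ell^{5-\ell}e^{-s/2}$. Duhamel's formula applied to Eq.~\eqref{eq:NF} now yields
\be\label{eq:delta}
\|\psi(t)-\tilde\psi(t)\|\le C\epsilon\,\ell^{5-\ell/2}\qquad(|t|\le T).
\ee

Two further facts about the dressing will be needed. Every nonzero $A_X$ lies within distance $\ell-1$ of a cell, and the spacers have length $2\ell$. Thus $U=\prod_jU^{(j)}$ \emph{exactly}, with factors acting on disjoint neighborhoods of the cells. Next, let $A^{\mathrm c}_s$ be the sum of the terms of $A_s$ that cross the cut, and let $U'_s$ be generated by $A_s-A_s^{\mathrm c}$. Then $U'=U'_\infty$ is a product across the cut, and it factorizes over the cells in the same way as $U$.

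\subsection{Probability of defects}

Fix a cell $\Omega_j$, write $n=n_{\Omega_j}$, and let $\xi$ be a unit vector with $n\xi=0$. We claim that
\be\label{eq:mgf}
\bra{\xi}U^{(j)\dagger}z^{n}U^{(j)}\ket{\xi}\le e^{C\ell\epsilon^2z^2}\qquad(2\le z\le\sqrt\ell).
\ee
The proof uses only bounds on individual terms $A_X$, so it applies equally to the factors of $U'$.

Set $z_s=z\exp(e^{-s/2})$, $\chi_s=z_s^{n/2}U_s^{(j)}\xi$, and $\bar n=\bra{\chi_s}n\ket{\chi_s}$. With $G_X=z_s^{n_X/2}A_Xz_s^{-n_X/2}$,
\be
\partial_s\|\chi_s\|^2=-\tfrac12e^{-s/2}\bar n+2\,\mathrm{Re}\sum_X\bra{\chi_s}G_X\ket{\chi_s},
\ee
where $X$ runs over the short intervals meeting $\Omega_j$. Since $P_XG_XP_X=0$, Eq.~\eqref{eq:AP} bounds the modulus of each term by
\be
z_s^{|X|/2}|A_X|\Big(\frac{2\lambda}J\|\chi_s\|\|Q_X\chi_s\|+\|Q_X\chi_s\|^2\Big).
\ee
There are at most $7\ell$ intervals of a given length $k$. Because $Q_X\le n_X$, they satisfy $\sum_X\|Q_X\chi_s\|^2\le k\bar n$, and so $\sum_X\|Q_X\chi_s\|\le k\sqrt{7\ell\bar n}$. Also $kz_s^{k/2}\le2z_s\ell^{k-2}$, since $k\le2^{k-1}$ and $2\sqrt{z_s}\le\ell$. Using Eq.~\eqref{eq:Abound}, we find
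\be
e^{s/2}\partial_s\|\chi_s\|^2\le-\frac{\bar n}2+\frac{CzJ}V\bar n+Cz\epsilon\sqrt{\ell\bar n}\,\|\chi_s\| .
\ee
The second term is at most $\bar n/4$, because $zJ/V\le\ell^{-1/2}$. Maximizing over $\bar n$ bounds the right-hand side by $C\ell\epsilon^2z^2\|\chi_s\|^2$. Integration from $\|\chi_0\|=1$ proves Eq.~\eqref{eq:mgf}.

Since $\ell\epsilon^2z^2\le1$, Markov's inequality for $z^n-1$ shows that $n\ge m$ has probability at most $C\ell\epsilon^2z^2/(z^m-1)$. Let $E_0$ project onto $n_{\Omega_0}\ge6$. The choices $(z,m)=(2,1)$ and $(\sqrt\ell,6)$ give
\begin{align}
\|Q_{\Omega_j}U^{(j)}P_{\Omega_j}\|^2&\le C\ell\epsilon^2,\label{eq:p1}\\
\|E_0U^{(0)}P_{\Omega_0}\|^2&\le C\epsilon^2/\ell,\label{eq:p6}
\end{align}
and the same bounds hold for $U'$.

Let $E_j=E_0Q_{\Omega_1}\cdots Q_{\Omega_j}$ describe the failure of the central cell and of the first $j$ backup cells. The factors of $U$ act on disjoint sets, so the bounds multiply. As $C\ell\epsilon^2\le\ell^{-1/2}$, we obtain
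\be\label{eq:Ej}
\|E_jU\psi_0\|^2\le C\epsilon^2\ell^{-1-j/2}\qquad(0\le j\le\ell).
\ee

\subsection{Emergent fragmentation}\label{sec:frag}

Each term $D_X$ commutes with $K$ and meets at most one cell. It therefore commutes with the part of $K$ in each cell separately, and hence with every $P_{\Omega_j}$. This holds regardless of the state of the spacers.

In the central cell, $n_{\Omega_0}\le5$ holds exactly when its part of $K$ is at most $35$. Thus $D_X$ commutes with $E_0$. Furthermore, $D_X$ meets at most two adjacent blocks. It conserves $6x+7y$, where $x$ and $y$ count the defects in the odd and the even block. For $0\le x,y\le5$ this number determines both $x$ and $y$. Consequently, every $D_X$ commutes with the projector $\Pi_\bn$ onto given block occupations $\bn=(n_{B_1},\dots,n_{B_6})$, provided their sum is at most five. There are $462$ such patterns, and each has at least one empty block.

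We thus have an orthogonal decomposition
\be\label{eq:dec}
1-E_j=\sum_\bn\Pi_\bn+\sum_{k=1}^jE_{k-1}P_{\Omega_k}.
\ee
Let $\Pi$ be any projector on the right-hand side. It commutes with $K$ and with every $D_X$. It also satisfies $\Pi\le P_I$ for some run $I$ of at least $\ell-1$ consecutive pinned rungs, namely those of an empty block or of $\Omega_k$.

Now $D_X\Pi=P_ID_XP_I\Pi$. Since $P_I$ has rank one on $I$, the operator $D_X$ acts on the range of $\Pi$ as an operator supported on $X\setminus I$. This set lies on one side of $I$, because an interval containing both neighbors of $I$ has length at least $\ell+1$. On the invariant range of $\Pi$, the Hamiltonian $\HZ$ is therefore a sum of two Hermitian operators on opposite sides of $I$, and
\be\label{eq:split}
e^{-i\HZ t}\,\Pi=(u_<\otimes u_>)\,\Pi\qquad\text{for all }t .
\ee
Here $u_<$ and $u_>$ are unitaries on the rungs to the left and to the right of $I$.

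\subsection{Largest Schmidt weight}

Let $\mu_1\ge\mu_2\ge\dots$ be the Schmidt weights of $\psi(t)$ across the cut, and let $p(x)=\sum_{m>x}\mu_m$. By the Eckart--Young theorem, $\sqrt{p(x)}$ is the distance from $\psi(t)$ to the vectors of Schmidt rank at most $x$. We show that
\be\label{eq:p(1)}
p(1)\le C\epsilon^2\qquad(|t|\le T).
\ee

We first compare $U$ with $U'$. At most $k-1\le\ell^{k-2}$ intervals of length $k$ cross the cut, and the short ones lie in $B_3\cup B_4$. For a unit vector $\xi$, Eqs.~\eqref{eq:AP} and \eqref{eq:Abound} give
\begin{gather}
\|A_s^{\mathrm c}\xi\|\le Ce^{-s/2}\big[\epsilon+(J/V)\|Q_{\Omega_0}\xi\|\big],\\
\|[U'_s,P_{\Omega_0}]\|\le C\ell\epsilon .\label{eq:UP}
\end{gather}
Since $\|(U-U')\xi\|\le\int_0^\infty\|A_s^{\mathrm c}U_s'\xi\|\,ds$, it follows that
\be\label{eq:UU}
\|(U-U')\xi\|\le C\epsilon+C\ell^{-1}\|Q_{\Omega_0}\xi\| .
\ee
In particular, $U\psi_0$ is within $C\epsilon$ of the product state $\varphi=U'\psi_0$.

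Next, let $\Pi_{\mathrm g}$ be the sum of those $\Pi_\bn$ for which $B_3$ or $B_4$ is empty. Because $\varphi$ is a product across the cut, Eqs.~\eqref{eq:p1} and \eqref{eq:p6} for $U'$ give
\begin{align}
\|(1-\Pi_{\mathrm g})\varphi\|^2&\le\|E_0\varphi\|^2+\|Q_{B_3}\varphi\|^2\|Q_{B_4}\varphi\|^2\nonumber\\
&\le C\epsilon^2/\ell+C\ell^2\epsilon^4\le C\epsilon^2 .\label{eq:good}
\end{align}
For a term $D_X$ that crosses the cut, let $D_X^{\mathrm L}$ be its partial expectation value in the pinned state of the right part of $X$. Define $D_X^{\mathrm R}$ likewise using the left part, and let $d_X$ be the expectation value in the pinned state of all of $X$. Let $H'$ be obtained from $\HZ$ by replacing each crossing term by $D_X^{\mathrm L}+D_X^{\mathrm R}-d_X$. Then $H'$ does not couple the two halves.

On the range of a $\Pi_\bn$ with $B_4$ empty, $D_X$ acts as $D_X^{\mathrm L}$, because it keeps $B_4$ empty. There $D_X^{\mathrm R}$ acts as $d_X$, because the pinned state of $X$ spans the kernel of $K$ on $X$ and is thus an eigenvector of $D_X$. The case of empty $B_3$ is symmetric. Hence $H'\Pi_{\mathrm g}=\HZ\Pi_{\mathrm g}$. By Eq.~\eqref{eq:good}, the product state $\varphi_t=e^{-iH't}\varphi$ satisfies
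\be\label{eq:phit}
\|e^{-i\HZ t}\varphi-\varphi_t\|\le C\epsilon\qquad\text{for all }t .
\ee

Finally, consider the product state $\xi=U'^\dagger\varphi_t$. Since $\HZ$ conserves $Q_{\Omega_0}$, Eqs.~\eqref{eq:UP} and \eqref{eq:phit} give $\|Q_{\Omega_0}\xi\|\le C\ell\epsilon$. Equation~\eqref{eq:UU} then gives $\|U^\dagger\varphi_t-\xi\|\le C\epsilon$. Adding the three errors, we get $\|\tilde\psi(t)-\xi\|\le C\epsilon$. Together with Eq.~\eqref{eq:delta}, this proves Eq.~\eqref{eq:p(1)}.

\subsection{Tail of the Schmidt spectrum}

Equation~\eqref{eq:p(1)} alone does not bound the EE, since a small weight can be spread over arbitrarily many Schmidt vectors. To control the tail we use the sum of the Schmidt coefficients, a method developed for entanglement bounds in Ref.~\cite{Kim}.

For a vector $\chi$, let $\|\chi\|_\pi$ be the sum of its Schmidt coefficients. For an operator, let $\|O\|_\pi$ be the infimum of $\sum_m\|O^{\mathrm L}_m\|\|O^{\mathrm R}_m\|$ over all decompositions $O=\sum_mO_m^{\mathrm L}\otimes O_m^{\mathrm R}$ across the cut. This norm is submultiplicative, and $\|O\chi\|_\pi\le\|O\|_\pi\|\chi\|_\pi$. We need three elementary facts.

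(i) The $m$th Schmidt coefficient of $\chi$ is at most $\|\chi\|_\pi/m$, so the squares of those with $m>x$ sum to at most $\|\chi\|_\pi^2/x$. By the Eckart--Young theorem, for any $\chi$ and any $x\ge1$,
\be\label{eq:tail}
p(x)\le2\|\psi(t)-\chi\|^2+2\|\chi\|_\pi^2/x .
\ee

(ii) Suppose that, on one side of the cut, $O$ involves only a space of dimension $d$. Expanding in matrix units of that space gives $\|O\|_\pi\le d^2\|O\|$.

(iii) A unitary evolution has $\pi$-norm at most the exponential of the integrated $\pi$-norm of the crossing part of its generator. This follows from the Dyson series in that part.

By (ii), the bond across the cut has $\pi$-norm at most $80J$, so (iii) gives $\|\psi(t)\|_\pi\le e^{80J|t|}$. Similarly, $\|A_s^{\mathrm c}\|_\pi\le16\|A_s\|_*$, because $(k-1)16^{k-1}\le16\ell^{k-2}$ for $\ell\ge32$. Hence $\|U\|_\pi=\|U^\dagger\|_\pi\le C$.

We now estimate $e^{-i\HZ t}\Pi$ for the projectors in Eq.~\eqref{eq:dec}. Each has $\|\Pi\|_\pi\le C$, since every $\Pi_\bn$ is a product across the cut and $E_0=1-\sum_\bn\Pi_\bn$.

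For $\Pi=\Pi_\bn$, at most $2\ell$ rungs lie between the cut and the empty block. They are all pinned and carry at most five defects, both before and after the evolution. Their states therefore lie in a space of dimension at most $(6\ell+1)^5$. Only one unitary in Eq.~\eqref{eq:split} crosses the cut. Compressing it to this space and using (ii) gives
\be
\|e^{-i\HZ t}\Pi_\bn\|_\pi\le C\ell^{10}.
\ee
For $\Pi=E_{k-1}P_{\Omega_k}$, the unitary $u_<$ involves at most $6k\ell$ rungs to the right of the cut. Hence $\|e^{-i\HZ t}\Pi\|_\pi\le C\,16^{6k\ell}$.

For $0\le j\le\ell$, define $\chi_j=U^\dagger e^{-i\HZ t}(1-E_j)U\psi_0$. The bounds just obtained give $\|\chi_j\|_\pi\le M_j$ at all times, where
\be
M_0=C\ell^{10},\qquad M_j=e^{20j\ell}\quad(1\le j\le\ell).
\ee
For $|t|\le T$, Eqs.~\eqref{eq:delta} and \eqref{eq:Ej} give $\|\psi(t)-\chi_j\|^2\le C\epsilon^2\ell^{-1-j/2}$. Equation~\eqref{eq:tail} then yields
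\be\label{eq:tails}
p(e^y)\le C\epsilon^2\ell^{-1-j/2}+2M_j^2e^{-y}\qquad(0\le j\le\ell).
\ee
Taking $\chi=\psi(t)$ instead gives $p(e^y)\le2M_{\ell+1}^2e^{-y}$, with $M_{\ell+1}=\exp(80\ell^{\ell/2})$.

\subsection{Entanglement entropy and crosstalk}

Compare the Schmidt weights with the probability distribution $r_1=\mu_1$, $r_m=p(1)/[m(m-1)]$ for $m\ge2$. Gibbs' inequality $S\le-\sum_m\mu_m\ln r_m$ gives
\begin{align}
S(t)&\le S_{\mathrm b}\big(p(1)\big)+2\sum_m\mu_m\ln m\nonumber\\
&=S_{\mathrm b}\big(p(1)\big)+2\int_0^\infty p(e^y)\,dy,\label{eq:gibbs}
\end{align}
where $S_{\mathrm b}$ is the binary entropy. By Eq.~\eqref{eq:p(1)}, the first term is at most $C\epsilon^2\ln\epsilon^{-1}$.

We split the integral at the increasing sequence of points $y_j=j+2\ln(M_j/\epsilon)$, with $0\le j\le\ell+1$. Since $\ell\le1/\epsilon$, the interval $[0,y_0]$ contributes at most $p(1)y_0\le C\epsilon^2\ln\epsilon^{-1}$. By Eq.~\eqref{eq:tails}, the interval $[y_j,y_{j+1}]$ contributes at most
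\be
C\epsilon^2\ell^{-1-j/2}(y_{j+1}-y_j)+2\epsilon^2e^{-j}.
\ee
Here $y_{j+1}-y_j\le41\ell$ for $j<\ell$, while $y_{\ell+1}-y_\ell\le C\ell^{\ell/2}$. These contributions therefore sum to at most $C\epsilon^2$. The region $y>y_{\ell+1}$ contributes at most $\epsilon^2$. This proves Eq.~\eqref{eq:main}.

It remains to prove Eq.~\eqref{eq:cross}. Call the applied unitary $u_0$, and note that $u_0\psi_0$ is again an allowed initial state. Both $u_0$ and $O$ commute with $U$, with $E_\ell$, and with all the projectors in Eq.~\eqref{eq:dec}. The expectation value of $O$ in $\tilde\psi(t)$ is thus a sum over these projectors, without cross terms. For each $\Pi$ in Eq.~\eqref{eq:dec}, Eq.~\eqref{eq:split} gives the contribution
\be
\bra{U\psi_0}\Pi\,u_>^\dagger Ou_>\,\Pi\ket{U\psi_0}.
\ee
This is unchanged under $\psi_0\to u_0\psi_0$, because $u_0$ acts to the left of $I$. The contribution of $E_\ell$ is at most $C\epsilon^2\ell^{-1-\ell/2}$ by Eq.~\eqref{eq:Ej}. Replacing $\tilde\psi(t)$ by $\psi(t)$ costs at most $C\epsilon\ell^{5-\ell/2}$ by Eq.~\eqref{eq:delta}. This completes the proof of the theorem.

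\section{Conclusions}\label{sec:conc}

We have shown that a static rung interaction preserves the disentanglement produced by HSF for a time $\exp[c(V/J)\ln(V/J)]$, in place of the powers of $V$ found in Ref.~\cite{PSH}. During this time the EE is $\mathcal O(\epsilon^2\ln\epsilon^{-1})$, and this height is attained. The result is uniform in the system size and in the perturbation. It rests on an emergent fragmentation of the dressed Hamiltonian, in which every fragment of appreciable weight contains an empty region close to the cut.

The result has limits. It is asymptotic in $V/J$, and we have not optimized the constants, so it makes no prediction at the values $V\sim100J$ simulated in Ref.~\cite{PSH}. The pinned rungs store no information, and the charges outside the cells are not protected. Unlike the bounds for nonresonant fields, ours requires the cells to be prepared. Unlike MBL, it gives a finite lifetime at fixed $V$.

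We have not shown that this lifetime is the longest possible for a protection that is independent of the perturbation. It would also be useful to know whether $\mathcal O(V/J)$ protected rungs suffice. For quantum devices, the construction suggests testing whether several short pinned regions, separated by idle qubits, isolate two registers better than a single long one.

\end{document}
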